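\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ld}{\Delta_{\Omega}}
\newcommand{\lpr}{L^p(\R^d)}
\newcommand{\lpo}{L^p(\Omega)}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Sobolev norms outside an obstacle]{Sobolev norms outside an obstacle\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Killip, Visan, and Zhang: outside a smooth convex obstacle in $\R^d$, the homogeneous Sobolev norms built from the Dirichlet and Euclidean Laplacians are equivalent whenever $1<p<\infty$ and $0\leq s<\min\{1+\frac1p,\frac dp\}$. The proof rests on the maximum principle, the Hardy--Littlewood maximal theorem, and the classical Hardy inequality on $\R^d$. It requires no multiplier theorem, no square function, and no sharp heat kernel bounds. The main step derives the $L^p$ Hardy inequality for the Dirichlet Laplacian from an $L^1$ inequality, which holds because the obstacle cannot absorb more heat than was present initially. Convexity plays no role.
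\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and let $\Omega\subset\R^d$ be an exterior domain. By this we mean that the obstacle $\Omega^c$ is the closure of a non-empty bounded open set with $C^2$ boundary. We write $\Delta$ for the Laplacian on $\R^d$ and $-\ld$ for the Dirichlet Laplacian, that is, the self-adjoint operator on $L^2(\Omega)$ given by the form $\int|\nabla f|^2\,dx$ on $H^1_0(\Omega)$. Powers of both operators are defined by the spectral theorem. Functions on $\Omega$ are always extended by zero to $\R^d$.

Each of the two Laplacians gives rise to a scale of Sobolev spaces on $\Omega$.

\begin{definition}
Given $s\geq0$ and $1<p<\infty$, we complete $C_c^\infty(\Omega)$ in the norms
$$
\|(-\ld)^{s/2}f\|_{\lpo} \qtq{and} \|(-\Delta)^{s/2}f\|_{\lpr}
$$
and call the resulting spaces $\dot H^{s,p}_D(\Omega)$ and $\dot H^{s,p}_{00}(\Omega)$, respectively.
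\end{definition}

The first norm is suited to evolution equations in $\Omega$, while the second obeys the fractional product and chain rules. Work on nonlinear problems, such as \cite{KVZ:NLS}, needs both features at once. The result that makes this possible is the following.

\begin{theorem}\label{T:main}
If $1<p<\infty$ and $0\leq s<\min\{1+\frac1p,\frac dp\}$, then every $f\in C_c^\infty(\Omega)$ satisfies
\begin{equation}\label{E:equiv}
\|(-\Delta)^{s/2}f\|_{\lpr}\sim\|(-\ld)^{s/2}f\|_{\lpo},
\end{equation}
with constants depending only on $d$, $p$, $s$, and $\Omega$. In particular, $\dot H^{s,p}_D(\Omega)=\dot H^{s,p}_{00}(\Omega)$.
\end{theorem}

Our argument also yields the boundedness of the fractional Riesz transforms.

\begin{corollary}\label{C:Riesz}
For $p$ and $s$ as in Theorem~\ref{T:main}, the operator $(-\Delta)^{s/2}(-\ld)^{-s/2}$ extends boundedly from $\lpo$ to $\lpr$.
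\end{corollary}

For smooth convex obstacles and $d\geq3$, these are Theorem~1.3 and Corollary~1.4 of Killip, Visan, and Zhang \cite{KVZ}, who also gave counterexamples outside this range of $s$. Jiang, Shen, Yang, and Zhang \cite{JSYZ} extended the theorem to exterior $C^{1,\mathrm{Dini}}$ domains and to the plane, starting from new heat kernel estimates for such domains. Thus only the proof given here is new, not the statements. For $s=1$ and rougher boundaries or coefficients, see \cite{He,JiangLin}.

The proof in \cite{KVZ} has two halves. The first uses a spectral multiplier theorem to replace both sides of \eqref{E:equiv} by square functions, and then bounds the difference of these by $\|\delta^{-s}f\|_{L^p}$, where
$$
\delta(x):=\dist(x,\Omega^c).
$$
The second establishes a Hardy inequality for each Laplacian. For $\ld$, this starts from the sharp heat kernel bounds of Q.~S.~Zhang \cite{Zhang}, passes to Riesz potentials, and ends with Schur's test on eight regions of $\Omega\times\Omega$. For $\Delta$, it uses the fractional Hardy inequality on bounded domains and the fractional product rule. The same scheme has been applied to operators with Hardy potentials; see \cite{BuiMerz,KMVZZ} and the references there. For such operators and $p=2$, Frank, Merz, and Siedentop \cite{FMS} and Frank and Merz \cite{FrankMerz} estimate the difference of the fractional powers directly, through the difference of the heat kernels.

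We keep the reduction to Hardy inequalities from \cite{KVZ}, as well as the idea of comparing heat kernels by the maximum principle. From \cite{FMS,FrankMerz} we take the direct comparison of fractional powers. This works for every $p$: as $s<2$, it follows from one application of the maximal theorem; see Proposition~\ref{P:diff}. The Hardy inequality for $\Delta$ comes from a pointwise bound near the obstacle, in the spirit of Haj\l asz \cite{Hajlasz} and Kinnunen and Martio \cite{KM}; see Lemma~\ref{L:Hardy free}.

The main novelty lies in the Hardy inequality for $\ld$, Lemma~\ref{L:Hardy Dirichlet}. Near the boundary, we use the shape of the obstacle only through the size of the boundary layer and through the survival probability
$$
u(t,x):=\int_\Omega e^{t\ld}(x,y)\,dy.
$$
A lower bound on $1-u$ gives a Hardy inequality in $L^1$ for all orders below $2$. An upper bound on $u$ supplies one power of $\delta$ in $L^\infty$. H\"older's inequality combines the two and produces the threshold $\frac2p+\frac1{p'}=1+\frac1p$.

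We close the introduction by stating the three classical tools that we use. Below, $A\wedge B=\min\{A,B\}$, and implicit constants may depend on $d$, $\Omega$, and the exponents.

First, the Hardy--Littlewood maximal operator $M$ is bounded on $\lpr$ for $1<p<\infty$. If $\Phi\geq0$ is radial and non-increasing, then
\begin{equation}\label{E:max}
\Phi*|g|\leq\|\Phi\|_{L^1}Mg; \qtq{in particular,} e^{t\Delta}|g|\leq Mg.
\end{equation}
See \cite[\S I.1 and \S III.2]{Stein}.

Second, for $0<s<d$ the operator $(-\Delta)^{-s/2}$ is convolution with
$$
k(x):=\frac1{\Gamma(s/2)}\int_0^\infty t^{\frac s2}e^{t\Delta}(x,0)\,\frac{dt}t=c_{d,s}|x|^{s-d}.
$$
The Hardy inequality on $\R^d$ (see \cite{SteinWeiss}) states that
\begin{equation}\label{E:SW}
\bigl\||x|^{-s}(k*g)\bigr\|_{\lpr}\lesssim\|g\|_{\lpr} \qtq{when} 1<p<\infty \qtq{and} 0<s<\tfrac dp.
\end{equation}

Third, the Dirichlet heat kernel, extended by zero off $\Omega\times\Omega$, is symmetric and obeys
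\begin{equation}\label{E:domination}
0\leq e^{t\ld}(x,y)\leq e^{t\Delta}(x,y)=(4\pi t)^{-\frac d2}e^{-|x-y|^2/4t}.
\end{equation}
For fixed $y\in\Omega$, the difference $[e^{t\Delta}-e^{t\ld}](x,y)$ is the bounded solution of the heat equation in $\Omega$ with zero initial data and boundary values $e^{t\Delta}(x,y)$. See, for example, \cite[Ch.~2]{ChungZhao}.

\section{Heat kernel estimates}\label{S:heat}

This section contains two applications of the maximum principle. Before giving them, we normalize the obstacle.

After a translation and a dilation, we may assume that $0\in\Omega^c$ and that each point of $\partial\Omega$ lies in a closed unit ball contained in $\Omega^c$. Given $x\in\Omega$, take such a ball at a point $z\in\partial\Omega$ nearest to $x$. Then $z$ is also the point of this ball nearest to $x$, so the center lies on the ray from $x$ through $z$. Writing $\nu$ for the unit vector in that direction, we obtain
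\begin{equation}\label{E:ball}
B\bigl(x+[\delta(x)+r]\nu,\,r\bigr)\subseteq\Omega^c \qtq{for all} 0<r\leq1.
\end{equation}
Let $\Sigma:=\{x:0<\delta(x)<1\}$ denote the boundary layer. As $\partial\Omega$ is a compact $C^2$ hypersurface, $|\{0<\delta<r\}|\lesssim r$ for $0<r\leq1$. Hence
\begin{equation}\label{E:layer}
\int_\Sigma\delta(x)^{-a}\,dx<\infty \qtq{for all} a<1.
\end{equation}
On $\Omega\setminus\Sigma$ we have $\delta(x)\gtrsim|x|$, because the obstacle is bounded.

\begin{lemma}[Difference of heat kernels]\label{L:kernel}
For $x\in\R^d$, $y\in\Omega$, and $t>0$,
$$
0\leq\bigl[e^{t\Delta}-e^{t\ld}\bigr](x,y)\lesssim\Bigl(1\wedge\frac t{\delta(y)^2}\Bigr)e^{2t\Delta}(x,y).
$$
\end{lemma}

\begin{proof}
Fix $y$ and $t$ and write $\delta=\delta(y)$. By \eqref{E:domination} and the bound $e^{t\Delta}(x,y)\leq2^{d/2}e^{2t\Delta}(x,y)$, we need only treat $t<\delta^2$. If $x\in\Omega^c$ and $0<\tau\leq t$, then $|x-y|\geq\delta$ and so
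$$
\frac{e^{\tau\Delta}(x,y)}{e^{(\tau+t)\Delta}(x,y)}
=\Bigl(1+\frac t\tau\Bigr)^{\frac d2}e^{-\frac{t|x-y|^2}{4\tau(\tau+t)}}
\leq\Bigl(\frac{2\delta^2}\tau\Bigr)^{\frac d2}e^{-\frac{\delta^2}{8\tau}}
\leq\frac{C\tau}{\delta^2}\leq\frac{Ct}{\delta^2},
$$
with $C=C(d)$. Consequently,
$$
\bigl[e^{\tau\Delta}-e^{\tau\ld}\bigr](x,y)\leq Ct\delta^{-2}\,e^{(\tau+t)\Delta}(x,y)
$$
for such $x$ and $\tau$. For $x\in\Omega$, both sides are bounded solutions of the heat equation in $(\tau,x)$, and the left side vanishes at $\tau=0$. The maximum principle therefore extends the inequality to $x\in\Omega$. Now take $\tau=t$.
\end{proof}

\begin{lemma}[Survival probability]\label{L:survival}
We have $0\leq u\leq1$. Moreover, for $x\in\Sigma$,
\begin{align}
u(t,x)&\lesssim\delta(x)/\sqrt t &&\text{if}\quad 0<t\leq1,\label{E:survive}\\
1-u(t,x)&\gtrsim1 &&\text{if}\quad \delta(x)^2\leq t\leq2\delta(x)^2.\label{E:killed}
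\end{align}
\end{lemma}

\begin{proof}
By \eqref{E:domination}, $u\geq0$ and $1-u(t,x)\geq\int_{\Omega^c}e^{t\Delta}(x,y)\,dy$. Integrating only over the ball \eqref{E:ball} with $r=\delta(x)$ gives \eqref{E:killed}.

To prove \eqref{E:survive}, let $\rho(y)$ be the distance from $y$ to the ball \eqref{E:ball} with $r=1$. Then $\rho(x)=\delta(x)$, while $|\nabla\rho|=1$ and $\Delta\rho\leq d-1$ throughout $\Omega$. Define
$$
w(t,y):=\phi\Bigl(\frac{\rho(y)}{\sqrt t}\Bigr), \qtq{where} \phi(\xi):=A\int_0^\xi e^{-\eta^2/4-(d-1)\eta}\,d\eta
$$
and $A=A(d)$ is chosen so that $\phi(\infty)=1$. As $\phi''(\xi)=-(\frac\xi2+d-1)\phi'(\xi)$,
$$
(\partial_t-\Delta)w=\frac1t\,\phi'\Bigl(\frac\rho{\sqrt t}\Bigr)\bigl[d-1-\sqrt t\,\Delta\rho\bigr]\geq0 \qtq{on} (0,1]\times\Omega.
$$
Also, $w\geq0$ and $w\to1$ locally uniformly in $\Omega$ as $t\to0$. By the maximum principle, $e^{t\ld}\chi\leq w(t)$ for $t\leq1$ and any $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$. Letting $\chi\uparrow1$, we find $u(t,x)\leq w(t,x)\leq A\delta(x)/\sqrt t$.
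\end{proof}

\section{Hardy inequalities}\label{S:Hardy}

We now bound $\|\delta^{-s}f\|_{L^p}$ by each side of \eqref{E:equiv}. In both cases \eqref{E:SW} handles $\Omega\setminus\Sigma$, so the work takes place in the boundary layer.

\begin{lemma}[Hardy inequality for $\Delta$]\label{L:Hardy free}
Let $1<p<\infty$ and $0<s<\min\{2,\frac dp\}$. Then
$$
\|\delta^{-s}f\|_{\lpo}\lesssim\|(-\Delta)^{s/2}f\|_{\lpr} \qtq{for all} f\in C_c^\infty(\Omega).
$$
\end{lemma}

\begin{proof}
Set $g=(-\Delta)^{s/2}f$. Then $|g(y)|\lesssim_f(1+|y|)^{-d-s}$ and $f=k*g$. The bound on $\Omega\setminus\Sigma$ follows from \eqref{E:SW}. By the maximal theorem, it remains to show that
\begin{equation}\label{E:pointwise}
|f(x)|\lesssim\delta(x)^sMg(x) \qtq{for} x\in\Sigma.
\end{equation}
We will use only that $f$ vanishes on the ball \eqref{E:ball} with $r=\delta(x)$. After a rigid motion and a dilation, we may thus assume that $x=0$, $\delta(x)=1$, and $f=0$ on $B:=B(2e_1,1)$.

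The functions $1,z_1,\ldots,z_d$ are linearly independent on $B$, so we can fix a real (sign-changing) $\psi\in C_c^\infty(B)$ with $\int\psi(z)\,dz=1$ and $\int z\psi(z)\,dz=0$. As $k$ is even,
$$
f(0)=f(0)-\int\psi(z)f(z)\,dz=\int\bigl[k-k*\psi\bigr](y)\,g(y)\,dy.
$$
The function $k*\psi$ is bounded. For $|y|\geq6$ and $z\in B$, Taylor's theorem gives $k(y-z)=k(y)-z\cdot\nabla k(y)+O(|y|^{s-d-2})$. Therefore
$$
\bigl|k-k*\psi\bigr|(y)\lesssim|y|^{s-d}(1+|y|)^{-2} \qtq{for all} y\neq0.
$$
This majorant is radially decreasing, and it is integrable because $0<s<2$. Thus \eqref{E:pointwise} follows from \eqref{E:max}.
\end{proof}

For the Dirichlet Laplacian we begin in $L^1$, where the next lemma bounds $\delta^{-2\sigma}(-\ld)^{-\sigma}$ on the boundary layer. Its proof compares $\delta^{-2\sigma}$ with $\int_0^\infty[1-u(t,x)]t^{-\sigma}\frac{dt}t$. This comparison is familiar in probability: up to a constant, the integral is the killing rate of subordinate killed Brownian motion; see \cite{SV}.

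\begin{lemma}[Hardy inequality in $L^1$]\label{L:L1}
If $0<\sigma<1$ and $0\leq F\in L^1(\Omega)$, then
\begin{equation}\label{E:L1}
\int_\Sigma\int_0^\infty\Bigl(\frac t{\delta(x)^2}\Bigr)^{\sigma}\bigl[e^{t\ld}F\bigr](x)\,\frac{dt}t\,dx\lesssim\|F\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m(t):=\int_\Omega e^{t\ld}F\,dx$, so that $0\leq m\leq\|F\|_{L^1}$. By symmetry of the kernel and the semigroup law, for each $a>0$ we have
$$
0\leq\int_\Omega[1-u(at,x)]\bigl[e^{t\ld}F\bigr](x)\,dx=m(t)-m(t+at).
$$
The integral of this against $\frac{dt}t$ telescopes: for $0<\eps<T<\infty$,
$$
\int_\eps^T[m(t)-m(t+at)]\,\frac{dt}t
=\int_\eps^{(1+a)\eps}\!m(t)\,\frac{dt}t-\int_T^{(1+a)T}\!m(t)\,\frac{dt}t
\leq\|F\|_{L^1}\log(1+a).
$$
On the other hand, using \eqref{E:killed} on the range $\delta(x)^2\leq at\leq2\delta(x)^2$ shows that
$$
\Bigl(\frac t{\delta(x)^2}\Bigr)^{\sigma}\lesssim\int_0^\infty[1-u(at,x)]\,\frac{da}{a^{1+\sigma}} \qtq{for} x\in\Sigma \qtq{and} t>0.
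$$
Inserting this into \eqref{E:L1} and applying Tonelli's theorem, we get
$$
\text{LHS\eqref{E:L1}}\lesssim\|F\|_{L^1}\int_0^\infty\log(1+a)\,\frac{da}{a^{1+\sigma}}.
$$
The last integral is finite because $0<\sigma<1$.
\end{proof}

\begin{lemma}[Hardy inequality for $\ld$]\label{L:Hardy Dirichlet}
Let $1<p<\infty$ and $0<s<\min\{1+\frac1p,\frac dp\}$. Then every $f$ in the $L^2$ domain of $(-\ld)^{s/2}$ satisfies
$$
\|\delta^{-s}f\|_{\lpo}\lesssim\|(-\ld)^{s/2}f\|_{\lpo}.
$$
\end{lemma}

\begin{proof}
Set $g=|(-\ld)^{s/2}f|$, which we may assume belongs to $\lpo$. Zero is not an eigenvalue of $\ld$, since a function in $H^1_0(\Omega)$ with vanishing gradient is zero. The spectral theorem and \eqref{E:domination} therefore give
$$
|f|\leq\frac1{\Gamma(s/2)}\int_0^\infty t^{\frac s2}e^{t\ld}g\,\frac{dt}t\leq k*g
$$
almost everywhere. Once again, \eqref{E:SW} settles the region $\Omega\setminus\Sigma$. On $\Sigma$ we write $\delta=\delta(x)$ and split
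$$
\delta^{-s}|f|\lesssim\biggl(\int_0^{\delta^2}+\int_{\delta^2}^1+\int_1^\infty\biggr)\Bigl(\frac t{\delta^2}\Bigr)^{\frac s2}e^{t\ld}g\,\frac{dt}t=:I+II+III.
$$
We will bound each term in $L^p(\Sigma)$ by a multiple of $\|g\|_{L^p}$.

\textbf{Short times.} As in Hedberg's argument \cite{Hedberg}, \eqref{E:domination} and \eqref{E:max} give $I\lesssim Mg$, and the maximal theorem applies.

\textbf{Intermediate times.} H\"older's inequality for the measure $e^{t\ld}(x,y)\,dy$ and \eqref{E:survive} yield
$$
e^{t\ld}g\leq u(t)^{\frac1{p'}}\bigl[e^{t\ld}(g^p)\bigr]^{\frac1p}
\lesssim\Bigl(\frac t{\delta^2}\Bigr)^{-\frac1{2p'}}\bigl[e^{t\ld}(g^p)\bigr]^{\frac1p} \qtq{for} t\leq1.
$$
The hypothesis $s<1+\frac1p$ says exactly that $\frac s2-\frac1{2p'}<\frac1p$. Hence we may write $\frac s2-\frac1{2p'}=\frac\sigma p-\eps$ with $0<\sigma<1$ and $\eps>0$. By H\"older's inequality in time,
$$
II\lesssim\int_{\delta^2}^1\Bigl(\frac t{\delta^2}\Bigr)^{-\eps}\biggl[\Bigl(\frac t{\delta^2}\Bigr)^{\sigma}e^{t\ld}(g^p)\biggr]^{\frac1p}\frac{dt}t
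\lesssim\biggl[\int_0^\infty\Bigl(\frac t{\delta^2}\Bigr)^{\sigma}e^{t\ld}(g^p)\,\frac{dt}t\biggr]^{\frac1p}.
$$
Lemma~\ref{L:L1} with $F=g^p$ now gives $\|II\|_{L^p(\Sigma)}\lesssim\|g\|_{L^p}$.

\textbf{Long times.} For $t\geq1$, the semigroup law, \eqref{E:domination}, and \eqref{E:survive} show that
$$
e^{t\ld}g\leq u(\tfrac12)\,\bigl\|e^{(t-\frac12)\Delta}g\bigr\|_{L^\infty}\lesssim\delta\,t^{-\frac d{2p}}\|g\|_{L^p}.
$$
As $s<\frac dp$, it follows that $III\lesssim\delta^{1-s}\|g\|_{L^p}$. Finally, $\delta^{1-s}\in L^p(\Sigma)$ by \eqref{E:layer}, because $p(s-1)<1$.
\end{proof}

\section{Equivalence of the Sobolev norms}\label{S:equiv}

It remains to compare the two fractional powers. For $f\in L^2(\R^d)$, we understand $(-\Delta)^{s/2}f$ as a distribution.

\begin{proposition}[Difference of fractional powers]\label{P:diff}
Let $1<p<\infty$ and $0<s<2$. Then every $f$ in the $L^2$ domain of $(-\ld)^{s/2}$ satisfies
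$$
\bigl\|(-\ld)^{s/2}f-(-\Delta)^{s/2}f\bigr\|_{\lpr}\lesssim\|\delta^{-s}f\|_{\lpo}.
$$
\end{proposition}

\begin{proof}
Fix $h\in C_c^\infty(\R^d)$. We apply the identity
$$
\lambda^{\frac s2}=c_s\int_0^\infty(1-e^{-t\lambda})\,t^{-\frac s2}\,\frac{dt}t, \qquad \lambda\geq0,
$$
to both Laplacians through the spectral theorem and subtract. This gives
$$
\langle h,(-\ld)^{s/2}f\rangle-\langle(-\Delta)^{s/2}h,f\rangle
=c_s\int_0^\infty\bigl\langle h,[e^{t\Delta}-e^{t\ld}]f\bigr\rangle\,t^{-\frac s2}\,\frac{dt}t.
$$
By Lemma~\ref{L:kernel} and \eqref{E:max}, the right side is bounded in modulus by a multiple of
$$
\int_\Omega|f(y)|\,Mh(y)\int_0^\infty\Bigl(1\wedge\frac t{\delta(y)^2}\Bigr)t^{-\frac s2}\,\frac{dt}t\,dy
\lesssim\int_\Omega\frac{|f(y)|}{\delta(y)^s}\,Mh(y)\,dy.
$$
By H\"older's inequality and the maximal theorem, this is $\lesssim\|\delta^{-s}f\|_{L^p}\|h\|_{L^{p'}}$. The claim follows by duality.
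\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The case $s=0$ is trivial, so assume $s>0$. Note that $s<1+\frac1p<2$ and that $C_c^\infty(\Omega)$ lies in the domain of $(-\ld)^{s/2}$. Proposition~\ref{P:diff} and Lemma~\ref{L:Hardy free} give
$$
\|(-\ld)^{s/2}f\|_{L^p}\lesssim\|(-\Delta)^{s/2}f\|_{L^p}+\|\delta^{-s}f\|_{L^p}\lesssim\|(-\Delta)^{s/2}f\|_{L^p}<\infty,
$$
while Proposition~\ref{P:diff} and Lemma~\ref{L:Hardy Dirichlet} give
\begin{equation}\label{E:forward}
\|(-\Delta)^{s/2}f\|_{L^p}\lesssim\|(-\ld)^{s/2}f\|_{L^p}+\|\delta^{-s}f\|_{L^p}\lesssim\|(-\ld)^{s/2}f\|_{L^p}.
\end{equation}
This proves \eqref{E:equiv}, and equivalent norms on $C_c^\infty(\Omega)$ have the same completion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Riesz}]
Again assume $s>0$. The derivation of \eqref{E:forward} is valid for all $f$ in the $L^2$ domain of $(-\ld)^{s/2}$. It therefore suffices to check that the range of this operator contains a dense subset of $\lpo$. Let $g\in C_c^\infty(\Omega)$ and $T>0$. The function $g-e^{T\ld}g$ lies in the range, because $\lambda^{-s/2}(1-e^{-T\lambda})$ is bounded on $(0,\infty)$. By \eqref{E:domination}, it converges to $g$ in $\lpo$ as $T\to\infty$.
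\end{proof}

\end{document}
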